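\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*), ref=\roman*}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}
\title{Fano manifolds without positive Laurent polynomial mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
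Mirror Symmetry is expected to attach to a Fano manifold a Laurent polynomial with non-negative coefficients, depending on the K\"ahler parameters, whose powers have constant terms given by Gromov--Witten invariants. We construct, in each dimension $n\geq 9$, a Fano manifold for which no such family exists, in any number of variables. The obstruction is read from the quantum period alone. We also show that these manifolds do have Laurent polynomial mirrors once signs are allowed, so that it is exactly positivity which fails.
\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

The approach to the classification of Fano manifolds proposed by Coates--Corti--Galkin--Golyshev--Kasprzyk~\cite{CCGGK}, and the related programme of Przyjalkowski~\cite{Prz13}, rest on the prediction that each Fano manifold is mirror to a Laurent polynomial. Such polynomials are known for the $105$ families of Fano threefolds~\cite{Prz13,CCGK}, for many toric complete intersections~\cite{Givental}, for Grassmannians~\cite{MR}, and for all smooth well formed weighted complete intersections~\cite{PS}. These constructions all produce non-negative coefficients, and non-negativity is built into the definition of the maximally mutable Laurent polynomials of~\cite{CKPT}. Kasprzyk--Przyjalkowski~\cite{KP} ask whether every Fano manifold has a Laurent polynomial mirror, and record the non-negativity of its coefficients as an open question.

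Positivity is also what the geometry of torus fibrations suggests. Prince~\cite{Prince} constructs torus fibration models of the Fano threefolds, most of them from a reflexive polytope and Minkowski decompositions of its facets, the same data which define a mirror polynomial in~\cite{CCGGK}. The coefficients of this polynomial should count holomorphic discs ending on a fibre. Changing the K\"ahler class should change the weight of each disc and leave the set of monomials alone. In this article we show that the resulting prediction is false in higher dimensions.

Let $X$ be a Fano manifold. A \emph{parameter} is a homomorphism $q\colon H_2(X,\ZZ)\to\CC^\times$, written $\beta\mapsto q^\beta$, and $q$ is \emph{positive} if it takes values in $\RR_{>0}$. The \emph{quantum period} of $X$ is
\[
G_X(q;t)=1+\sum_{-K_X\cdot\beta\geq2}\big\langle \psi^{-K_X\cdot\beta-2}[\mathrm{pt}]\big\rangle_{0,1,\beta}\,q^\beta\,t^{-K_X\cdot\beta}.
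\]
Writing $\ct$ for the constant term, a Laurent polynomial $f$ is a \emph{mirror} to $(X,q)$ if
\[
\ct\big(e^{tf}\big)=\sum_{k\geq0}\ct(f^k)\frac{t^k}{k!}=G_X(q;t).
\]
For $q=1$ this is the usual equality between the classical period of $f$ and the regularised quantum period of $X$. The extension to other parameters is described in~\cite[\S5]{KP}. Our first main result is the following.

\begin{thm}
\label{thm:main}
For each $n\geq9$ there is a Fano manifold $X$ of dimension $n$ with the following property. Given any $m$ and any finite set $V\subset\ZZ^m$, there is a positive parameter $q$ such that no Laurent polynomial with non-negative real coefficients and exponents in $V$ is a mirror to $(X,q)$.
\end{thm}

Nothing is assumed about the number of variables, the Newton polytope, the fibres of the polynomial, or the way its coefficients depend on $q$. In particular the theorem applies to polynomials over the Novikov ring.

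\begin{cor}
There is no Laurent polynomial with coefficients in $\RR_{\geq0}[H_2(X,\ZZ)]$, in any number of variables, which specialises to a mirror to $(X,q)$ for all $q$.
\end{cor}

Our second main result shows that the hypothesis on signs cannot be removed.

\begin{thm}
\label{thm:signs}
Let $X$ be the manifold of Theorem~\ref{thm:main}. There is a finite set $V\subset\ZZ^n$ such that, for every parameter $q$, some Laurent polynomial with exponents in $V$ is a mirror to $(X,q)$. For $q=1$ this polynomial has integer coefficients.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} concerns families of mirrors. It does not decide whether $(X,1)$ alone has a mirror with non-negative coefficients, and we do not settle whether some Fano manifold has no Laurent polynomial mirror at all.
\end{rem}

\begin{rem}
Tonkonog~\cite{Tonkonog} proved that the disc potential of a monotone Lagrangian torus in $X$ is a mirror to $(X,1)$. Suppose that the analogous formula holds for a torus $L$ when discs and spheres are weighted by a parameter $q$. Theorem~\ref{thm:main} then says that some Maslov index two class of $L$ has a negative disc count. We neither prove nor use this refinement of Tonkonog's formula.
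\end{rem}

\begin{rem}
Singular Fano varieties with empty anti-canonical system are already known to fall outside the usual constructions; see Corti--Gugiatti~\cite{CG}. Arithmetic obstructions to representing a sequence by constant terms were found by Bostan--Straub--Yurkevich~\cite{BSY}. By Theorem~\ref{thm:signs}, no obstruction which is insensitive to signs can detect our examples.
\end{rem}

The manifold $X$ is a bundle over a product of three projective spaces, with fibre the threefold
\[
\{x_1^2y_1+x_2^2y_2+x_3^2y_3=0\}\subset\PP^2\times\PP^2.
\]
A two-dimensional torus acts on this threefold, and the quotient is a line with three orbifold points of order two. This feature appears in work on K\"ahler--Einstein metrics; see Ilten--S\"u\ss~\cite{IS}. We twist the bundle so that the quantum period of $X$ has a limit $E(t)$ which sees only this orbifold line. The mirror curve of the orbifold (compare~\cite{Rossi}) has too many branch points to come from a Laurent polynomial.

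In \S\ref{sec:positive} we show that positive mirrors survive such limits, by interpreting constant terms as return probabilities of random walks. We construct $X$ in \S\ref{sec:construction}, and compute its quantum period and the limit $E$ in \S\ref{sec:period}. In \S\ref{sec:monodromy} we prove Theorem~\ref{thm:main} by a monodromy argument, of a kind used for moments of polynomials in one variable by Duistermaat--van der Kallen~\cite{DvdK} and Pakovich--Muzychuk~\cite{PM}. We prove Theorem~\ref{thm:signs} in \S\ref{sec:signs}.

%----------------------------------------------------------------------
\section{Limits of positive polynomials}
\label{sec:positive}
%----------------------------------------------------------------------

Taking limits will introduce torsion into the group of exponents, so we allow it from the start.

\begin{dfn}
Let $\Gamma$ be a finitely generated abelian group and let $f=\sum n_vx^v\in\CC[\Gamma]$. We set $\ct(f)=n_0$ and $f(1)=\sum n_v$. We say that $f$ is \emph{positive} if every $n_v$ is real and non-negative, and \emph{centred} if $\sum n_vv=0$ in $\Gamma_\RR:=\Gamma\otimes\RR$.
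\end{dfn}

\begin{lem}
\label{lem:centre}
Given a positive $f$, there is a positive centred $f'$, with support contained in that of $f$, such that $\ct(e^{tf'})=\ct(e^{tf})$.
\end{lem}
\begin{proof}
Delete every monomial which occurs in no relation $\sum k_vv=0$ with $k_v\in\ZZ_{\geq0}$ among the exponents of $f$. This does not change any $\ct(f^k)$. The remaining exponents satisfy a relation in which every $k_v$ is positive. Hence the function $\varphi\mapsto\sum n_ve^{\varphi(v)}$ attains a minimum on the linear functionals $\varphi$ on $\Gamma_\RR$. Replacing $n_v$ by $n_ve^{\varphi(v)}$ at such a minimum centres the polynomial and preserves constant terms.
\end{proof}

Given non-negative numbers $\nu=(\nu_v)$ indexed by a finite subset $V\subset\Gamma$, we write $Z(\nu)=\sum_{v}P_v\,v$, where the $P_v$ are independent Poisson variables with means $\nu_v$. If $f=\sum n_vx^v$ is positive and $t>0$, expanding the exponential gives
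\begin{equation}
\label{eq:walk}
e^{-tf(1)}\ct\big(e^{tf}\big)=\Prob\big(Z((tn_v)_v)=0\big).
\end{equation}
We need a form of the local limit theorem in which the means may grow at different rates.

\begin{lem}
\label{lem:local_limit}
Let $\Lambda$ be an abelian group of rank $r$, generated by a finite set $V$. Consider a sequence of tuples $\nu$ such that $\nu_v\to\infty$ for each $v\in V$, while $\sum\nu_vv$ stays bounded in $\Lambda_\RR$. Let $\Delta(\nu)$ be the determinant of the quadratic form $Q(\theta)=\sum\nu_v\theta(v)^2$ on $\operatorname{Hom}(\Lambda,\RR)$ in a lattice basis. Then
\[
\Delta(\nu)^{1/2}\,\Prob\big(Z(\nu)=\gamma\big)
\]
is bounded uniformly in $\gamma\in\Lambda$, and for each $\gamma$ it converges to $c_\Lambda:=(2\pi)^{-r/2}|\Lambda_{\mathrm{tors}}|^{-1}$.
\end{lem}
\begin{proof}
Let $d\chi$ be the Haar probability measure on the group of unitary characters of $\Lambda$. Fourier inversion gives
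\[
\Prob\big(Z(\nu)=\gamma\big)=\int\chi(\gamma)^{-1}\exp\Big(\sum\nu_v(\chi(v)-1)\Big)\,d\chi .
\]
The integrand has modulus $e^{-\Psi}$, where $\Psi=\sum\nu_v(1-\operatorname{Re}\chi(v))$. Among the subsets $S\subset V$ which are bases of $\Lambda_\RR$, choose one maximising $\prod_{v\in S}\nu_v$. The map $\chi\mapsto(\chi(v))_{v\in S}$ is a surjective homomorphism onto $(S^1)^r$, and so preserves Haar measure. Hence
\begin{equation}
\label{eq:bound}
\int e^{-\Psi/2}d\chi\leq C\prod_{v\in S}\nu_v^{-1/2}\leq C'\Delta(\nu)^{-1/2},
\end{equation}
where the second inequality follows from the Cauchy--Binet formula. This proves the uniform bound.

Fix a small neighbourhood $U$ of the trivial character, on which $\chi(v)=e^{i\theta(v)}$ with $|\theta(v)|\leq\pi$ for all $v\in V$. Since $V$ generates $\Lambda$, we have $\Psi\geq c\min\nu_v$ outside $U$ for some $c>0$. By~\eqref{eq:bound} the complement of $U$ contributes $o(\Delta(\nu)^{-1/2})$.

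On $U$ we have $\Psi\geq c'Q(\theta)$ for some $c'>0$. Choose linear co-ordinates $\eta$ in which $Q(\theta)=|\eta|^2$. For fixed $\eta$ we have $|\theta(v)|\leq|\eta|\nu_v^{-1/2}\to0$. As $\sum\nu_vv$ is bounded, the integrand converges to $e^{-|\eta|^2/2}$. Moreover $d\chi=(2\pi)^{-r}|\Lambda_{\mathrm{tors}}|^{-1}\Delta(\nu)^{-1/2}d\eta$, and the result follows by dominated convergence.
\end{proof}

The main result of this section is that constant terms of positive polynomials are closed under renormalised limits.

\begin{pro}
\label{pro:limit}
Let $V\subset\ZZ^m$ be finite, and let $(f_j)$ be a sequence of positive Laurent polynomials with exponents in $V$. Let $E$ be a continuous positive function on $[0,\infty)$ with $E(0)=1$. Suppose that there are real numbers $\rho$, $\alpha_j$, $\delta_j$ such that
\[
t^{\rho}e^{\alpha_j+\delta_jt}\ct\big(e^{tf_j}\big)\longrightarrow E(t)\qquad\text{for all }t>0 .
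\]
Then there are a finitely generated abelian group $\Gamma$, a positive element $g\in\RR[\Gamma]$, and a real number $\delta$ such that $\ct(e^{tg})=e^{\delta t}E(t)$.
\end{pro}
\begin{proof}
By Lemma~\ref{lem:centre} we may assume that each $f_j=\sum n_{v,j}x^v$ is centred. Passing to a subsequence, we can write $V=V_\infty\sqcup V_0$, where $n_{v,j}\to\infty$ for $v\in V_\infty$ and $n_{v,j}$ has a finite limit $n_v$ for $v\in V_0$. Let $\Lambda$ be the subgroup generated by $V_\infty$ and let $r$ be its rank. Set $\Gamma:=\ZZ^m/\Lambda$, and let $g$ be the image of $\sum_{v\in V_0}n_vx^v$ in $\RR[\Gamma]$.

Fix $t>0$. The random variable in~\eqref{eq:walk} attached to $f_j$ is a sum $Z_j+Z_j'$ of independent parts, indexed by $V_\infty$ and $V_0$ respectively. The variables $Z_j'$ converge in total variation to $Z':=Z((tn_v)_{v\in V_0})$. Since $f_j$ is centred, the mean of $Z_j$ is bounded, so Lemma~\ref{lem:local_limit} applies to $Z_j$. The determinant appearing there has the form $t^r\Delta_j$, with $\Delta_j$ independent of $t$. Therefore
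\begin{align*}
(t^r\Delta_j)^{1/2}e^{-tf_j(1)}\ct\big(e^{tf_j}\big)
&=\sum_{\gamma\in\Lambda}\Prob(Z_j'=\gamma)\,(t^r\Delta_j)^{1/2}\Prob(Z_j=-\gamma)\\
&\longrightarrow c_\Lambda\Prob(Z'\in\Lambda)=c_\Lambda\,e^{-tg(1)}\ct\big(e^{tg}\big).
\end{align*}
Comparing this with the hypothesis, we see that the logarithm of $t^{\rho-r/2}\ct(e^{tg})/E(t)$ is a pointwise limit of affine functions of $t$, and so is affine. That is,
\[
\ct\big(e^{tg}\big)=C\,t^{r/2-\rho}e^{\delta t}E(t)
\]
for constants $C>0$ and $\delta$. Letting $t\to0$ we find that $r=2\rho$ and $C=1$.
\end{proof}

%----------------------------------------------------------------------
\section{Constructing the manifolds}
\label{sec:construction}
%----------------------------------------------------------------------

\begin{cons}
\label{cons:X}
Fix integers $N_1,N_2,N_3\geq3$ and set $n:=N_1+N_2+N_3$. Throughout, the index $p$ runs over $\{1,2,3\}$. Let the torus $\TT=(\CC^\times)^5$, whose characters have basis $H_1,H_2,H_3,\xi,\eta$, act on $\CC^{n+6}$ with the following weights.
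\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
Co-ordinate & $u_{p,1},\ldots,u_{p,N_p}$ & $x_p$ & $y_p$\\ \hline
Weight & $H_p$ & $\xi+H_p$ & $\eta-2H_p$
\end{tabular}
\end{center}
Let $Y$ be the quotient of the open set on which none of the five vectors $u_1,u_2,u_3,x,y$ vanishes. This is the fibre product of two $\PP^2$-bundles over $\prod_p\PP^{N_p-1}$. We define
\[
X:=\{x_1^2y_1+x_2^2y_2+x_3^2y_3=0\}\subset Y,
\]
a divisor in the class $\mu:=2\xi+\eta$.
\end{cons}

\begin{pro}
$X$ is a Fano manifold of dimension $n$, and $H_1,H_2,H_3,\xi,\eta$ form a basis of $\Pic(X)=H^2(X,\ZZ)$.
\end{pro}
\begin{proof}
The equation is linear in $y$, with coefficients which never vanish together. Hence $X$ is a $\PP^1$-bundle over the $\PP^2$-bundle with fibre co-ordinates $x$, and $\eta$ has degree one on its fibres. This shows that $X$ is smooth of dimension $n$, with the stated Picard group. By adjunction,
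\[
-K_X=(\xi+H_1+H_2+H_3)+2\eta+\sum_p(N_p-2)H_p .
\]
On $Y$ the class $\xi+H_1+H_2+H_3$ is generated by the sections $x_1u_{2,i}u_{3,j}$ and their analogues for $x_2$ and $x_3$. The class $\eta$ is generated by the sections $y_pu_{p,j}^2$. No curve in $Y$ has degree zero against both of these classes and every $H_p$. Since $N_p\geq3$, the class above is ample on $Y$, and hence on $X$.
\end{proof}

Every $n\geq9$ arises in this way. Given $\beta\in H_2(X,\ZZ)$ we write
\[
k_p=H_p\cdot\beta,\qquad a_p=(\xi+H_p)\cdot\beta,\qquad b_p=(\eta-2H_p)\cdot\beta,\qquad d=\mu\cdot\beta,\qquad \ell=-\xi\cdot\beta .
\]
The integers $(a_1,a_2,a_3,d,\ell)$ are co-ordinates on $H_2(X,\ZZ)$, and we have
\begin{equation}
\label{eq:degrees}
b_p=d-2a_p,\qquad k_p=\ell+a_p,\qquad -K_X\cdot\beta=\sum_p(a_p+b_p+N_pk_p)-d .
\end{equation}

%----------------------------------------------------------------------
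\section{The quantum period}
\label{sec:period}
%----------------------------------------------------------------------

\subsection{A formula for the quantum period}

The class $\mu$ is not nef, so Givental's theorem~\cite{Givental} does not apply directly. We use quasimap wall-crossing instead, in the following form.

\begin{thm}[\!\cite{CKM,CFK,Zhou}; see also \cite{Wang}]
\label{thm:wall_crossing}
Let $W$ be an affine variety with local complete intersection singularities and an action of a torus $\TT$. Fix a character whose semistable locus is smooth and carries a free action, and suppose that the quotient $X$ is projective. Let
\[
\mathbb{I}(q,z)=1+\sum_{\beta\neq0}q^\beta\,\mathrm{ev}_\star\frac{[F_\beta]^{\mathrm{vir}}}{e(N^{\mathrm{vir}}_{F_\beta})},
\]
where $F_\beta$ is the locus of $\CC^\times$-fixed quasimaps $\PP^1\dashrightarrow X$ whose class $\beta$ is concentrated at $0\in\PP^1$. If $\mathbb{I}=1+cz^{-1}\cdot1+O(z^{-2})$ for a scalar $c=c(q)$, then the small $J$-function of $X$ is $e^{-c/z}\,\mathbb{I}$.
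\end{thm}

Recall that $G_X(q;t)$ is the component of the small $J$-function along the unit class, evaluated at $z=1/t$. Let $\beta_0$ be the class with $a_p=1$ and $b_p=k_p=0$ for all $p$.

\begin{pro}
\label{pro:period}
We have $G_X(q;t)=\exp(-2q^{\beta_0}t)\,I(q;t)$, where
\[
I(q;t)=\sum_{\beta\,:\;a_p,b_p,k_p\geq0}\ \frac{d!}{\prod_pa_p!\,b_p!\,(k_p!)^{N_p}}\;q^\beta t^{-K_X\cdot\beta}.
\]
\end{pro}
\begin{proof}
We apply Theorem~\ref{thm:wall_crossing} to the hypersurface $W=\{\sum x_p^2y_p=0\}\subset\CC^{n+6}$, with the character $-K_X$. Let $w_i$ denote the co-ordinates on $\CC^{n+6}$ and $D_i$ their weights. A point of $F_\beta$ has the form $\zeta\mapsto(w_i\zeta^{D_i\cdot\beta})_i$, where $w\in W$ is semistable and $w_i=0$ whenever $D_i\cdot\beta<0$. Thus $\mathrm{ev}$ identifies $F_\beta$ with the locus in $X$ where these co-ordinates vanish.

If some $D_i\cdot\beta$ is negative, then $F_\beta$ is a proper closed subset of $X$, and its contribution has no component along the unit class. Otherwise $d\geq0$ and $F_\beta=X$, and the contribution is
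\[
\frac{\prod_{j=1}^{d}(\mu+jz)}{\prod_i\prod_{j=1}^{D_i\cdot\beta}(D_i+jz)}.
\]
Hence the unit component of $\mathbb{I}$ is $I(q;1/z)$.

The coefficient of $q^\beta$ in $\mathbb{I}$ is homogeneous of degree $K_X\cdot\beta<0$, where $z$ and divisor classes have degree one. So $\mathbb{I}$ has the form required by Theorem~\ref{thm:wall_crossing}, and $c$ is the coefficient of $t$ in $I(q;t)$. Consider a class of degree one occurring in $I$. As $a_p+b_p\geq d/2$, formula~\eqref{eq:degrees} forces $k_p=0$ for all $p$. Then $a_p$ and $b_p$ are independent of $p$, and the degree is $a_1+2b_1$. The only such class is $\beta_0$, and $c=2q^{\beta_0}$.
\end{proof}

\subsection{A limit of the quantum period}

Set $B_1=2$, $B_2=1$ and $B_3=B$, where $B>0$ is a constant to be fixed in Lemma~\ref{lem:critical}. For $s>0$ we define a positive parameter $q_s$ by
\[
q_s^\beta=\prod_p2^{-a_p}B_p^{\,b_p}s^{N_pk_p}.
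\]
We also define
\begin{equation}
\label{eq:E}
E(t):=\sum_{d\geq0}d!\,t^{-d}\,h_1(d)h_2(d)h_3(d),\qquad h_p(d):=\sum_{2a+b=d}\frac{(t/2)^a(B_pt)^b}{a!\,b!}.
\end{equation}
This is a power series in $t$ with non-negative coefficients and constant term one.

\begin{lem}
\label{lem:Mehler}
The series $E$ converges for all $t$, and
\[
E(t)=\frac1{2\pi i}\oint_{|y|=1/2}e^{t\lambda(y)}\frac{dy}{y\sqrt{1-y^2}},\qquad
\lambda(y):=\frac1{2y^2}+\frac By+\frac{4y+5y^2}{2(1-y^2)} .
\]
\end{lem}
\begin{proof}
It suffices to consider $t>0$. The generating function of $h_p$ is $\exp(B_ptw+tw^2/2)$. Hence $d!\,h_p(d)$ is the $d$th moment of a Gaussian variable $G_p$ with mean $B_pt$ and variance $t$. Taking $G_1$ and $G_2$ to be independent, for $|y|<1$ we obtain Mehler's formula
\[
\sum_dd!\,t^{-d}h_1(d)h_2(d)\,y^d=\mathbb{E}\,e^{yG_1G_2/t}
=\frac1{\sqrt{1-y^2}}\exp\left(t\,\frac{2B_1B_2y+(B_1^2+B_2^2)y^2}{2(1-y^2)}\right).
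\]
Multiply by $\sum_dh_3(d)y^{-d}=\exp(Bt/y+t/(2y^2))$ and take the constant term in $y$.
\end{proof}

\begin{pro}
\label{pro:asymptotics}
There is a constant $C>0$ such that, for every $t>0$,
\[
\lim_{s\to\infty}\,(st)^{(n-1)/2}e^{-(ns-1/4)t}\,G_X(q_s;t)=C\,E(t).
\]
\end{pro}
\begin{proof}
Note that $2q_s^{\beta_0}=1/4$. In the sum defining $I(q_s;t)$ we fix $a=(a_1,a_2,a_3)$ and $d$, and sum first over $\ell$. By~\eqref{eq:degrees} this gives
\[
e^{-nst}I(q_s;t)=\sum_{a,d}S_{st}(a)\;d!\,t^{-d}\prod_p\frac{(t/2)^{a_p}(B_pt)^{b_p}}{a_p!\,b_p!},
\qquad
S_x(a):=\sum_\ell\prod_p\left(\frac{e^{-x}x^{\ell+a_p}}{(\ell+a_p)!}\right)^{N_p}.
\]
Let $\Lambda=\ZZ^n/\ZZ(1,\ldots,1)$, let $V$ be the image of the standard basis, and let $\nu_v=x$ for all $v\in V$. Then $S_x(a)=\Prob(Z(\nu)=\gamma)$, where $\gamma$ is the class of the vector in which each $a_p$ is repeated $N_p$ times. By Lemma~\ref{lem:local_limit}, as $x\to\infty$ the numbers $x^{(n-1)/2}S_x(a)$ are bounded uniformly in $a$, and converge to a positive constant independent of $a$. We conclude by dominated convergence.
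\end{proof}

%----------------------------------------------------------------------
\section{Monodromy}
\label{sec:monodromy}
%----------------------------------------------------------------------

In this section we show that $E$ is not given by the constant terms of a positive polynomial. Write $E(t)=\sum e_kt^k/k!$, and for any $g\in\CC[\Gamma]$ set
\[
F(w):=\sum_{k\geq0}e_kw^{-k-1},\qquad F_g(w):=\sum_{k\geq0}\ct(g^k)\,w^{-k-1}.
\]
By a \emph{module} we mean a finite-dimensional space of germs of algebraic functions of $w$, at a large real base point, which is preserved by analytic continuation. A module is a representation, with finite image, of the fundamental group of the complement of a finite subset of $\CC$. In particular it is completely reducible.

\subsection{The limiting curve}

The rational function $\lambda$ has degree four, with a double pole at $0$ and simple poles at $\pm1$.

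\begin{lem}
\label{lem:critical}
We can choose $B>0$ so that $\lambda$ has five non-degenerate critical points in $\CC\setminus\{0,\pm1\}$, with distinct critical values $w_1,\ldots,w_5$.
\end{lem}
\begin{proof}
We have $y^2\lambda'(y)=R(y)-B$, where
\[
R(y)=-\frac1y+\frac{9y^2}{4(1-y)^2}-\frac{y^2}{4(1+y)^2}
\]
has degree five. For all but finitely many $B$ the equation $R(y)=B$ has five distinct finite solutions. The derivative with respect to $B$ of the critical value at a critical point $y$ is $1/y$. These five derivatives are distinct, so the critical values are distinct for general $B$.
\end{proof}

We fix such a $B$. By the Riemann--Hurwitz formula, $\lambda$ has no further ramification apart from its double pole.

\begin{lem}
\label{lem:F}
The function $F$ is algebraic and has the following properties.
\begin{enumerate}
\item\label{it:module} The span of its branches contains an irreducible module $M$ whose monodromy is non-trivial around each of $w_1,\ldots,w_5$, and has order at most two around $\infty$.
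\item\label{it:growth} If a branch of $F$ is singular at a point $w_0\in\CC$, then it grows there like a non-zero multiple of $(w-w_0)^{-1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y_1,\ldots,y_4$ be the solutions of $\lambda(y)=w$, numbered so that they tend to $0,0,1,-1$ as $w\to\infty$. Set
\[
\omega_i:=\frac{y_i'(w)}{y_i\sqrt{1-y_i^2}},
\]
where for $i=1,2$ the square root tends to $1$. By Lemma~\ref{lem:Mehler} and the residue theorem, $F=-\omega_1-\omega_2$.

The form $dy/(y\sqrt{1-y^2})$ is locally single-valued and holomorphic away from the poles of $\lambda$, including at $y=\infty$. So the $\omega_i$ are regular away from $w_1,\ldots,w_5$ and $\infty$, and analytic continuation permutes them up to sign. Let $\mathcal{R}=\CC^4$ be the corresponding representation by signed permutation matrices. It has an orthonormal basis $\epsilon_1,\ldots,\epsilon_4$, and $\epsilon_i\mapsto\omega_i$ is equivariant. The loop around $\infty$ exchanges $\epsilon_1$ and $\epsilon_2$, and changes the signs of $\epsilon_3$ and $\epsilon_4$. It therefore has order two.

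Choose standard loops around $w_1,\ldots,w_5$ generating the fundamental group. The loop around $w_j$ acts as the reflection in a root $\epsilon_i\pm\epsilon_l$. The function $\omega_i\pm\omega_l$ attached to this root grows like a non-zero multiple of $(w-w_j)^{-1/2}$. The functions attached to vectors orthogonal to the root are single-valued near $w_j$ and are $O(|w-w_j|^{-1/2})$, hence regular. This proves~(\ref{it:growth}).

Regard the five roots as edges of a graph on $\{1,2,3,4\}$. This graph is connected, since the monodromy is transitive on the $y_i$. Roots whose edges share exactly one vertex are not orthogonal, so any two of the five roots are joined by a chain of non-orthogonal roots. It follows that a subrepresentation of $\mathcal{R}$ containing one of the roots contains them all. A non-zero vector in the span of the roots is moved by one of the five reflections, so this span is irreducible. Its image $M$ is non-zero, hence isomorphic to it, and has the monodromy described in~(\ref{it:module}).

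Finally, suppose that all five loops fix $F$. Then $F$ is entire by~(\ref{it:growth}), which is impossible as $F\sim1/w$ at infinity. So some loop changes $F$ by a non-zero element of $M$, and the span of the branches of $F$ contains $M$.
\end{proof}

\subsection{Laurent polynomials in one variable}

Let $h\in\CC[y^{\pm1}]$. If $h$ does not have both a positive and a negative exponent, then $F_h=1/(w-\ct h)$. Otherwise, let $y_1,\ldots,y_D$ be the solutions of $h(y)=w$, and let $M_h$ be the module spanned by the functions $\phi_i:=y_i'(w)/y_i(w)$. By the residue theorem $-F_h$ is the sum of the $\phi_i$ over those roots which tend to $0$ as $w\to\infty$. Thus $F_h\in M_h$.

\begin{lem}
\label{lem:one_variable}
The module $M_h$ is irreducible. If its monodromy around $\infty$ has order at most two, then its monodromy is non-trivial around at most four points of $\CC$.
\end{lem}
\begin{proof}
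Let $\CC^D$ be the permutation representation on the roots, and let $\Phi\colon\CC^D\to M_h$ send the $i$th basis vector $\epsilon_i$ to $\phi_i$. Let $P$ be an equivariant endomorphism of $\CC^D$. The form $\Phi(P\epsilon_1)\,dw$ is invariant under the stabiliser of $y_1$, and so is a rational form on the $y_1$-line. On the Galois closure it is a linear combination of the forms $d\log y_i$. These have at worst simple poles, all lying over $w=\infty$. Hence $\Phi(P\epsilon_1)\,dw$ has at worst simple poles at $y_1=0$ and $y_1=\infty$, and no others, so it is a constant multiple of $d\log y_1$. By transitivity $\Phi P$ is a scalar multiple of $\Phi$.

Now let $\sigma$ be an equivariant section of $\Phi$, and let $\pi$ be an equivariant projection of $M_h$ onto a submodule. Taking $P=\sigma\pi\Phi$ shows that $\pi$ is a scalar. Thus $M_h$ is irreducible.

Replacing $h(y^e)$ by $h(y)$ does not change $M_h$, so we may assume that the exponents of $h$ have no common factor. The $\phi_i$ are then distinct. Indeed, $\phi_i=\phi_j$ gives $y_j=cy_i$ for a constant $c$, hence $h(cy)=h(y)$ and $c=1$. If the extreme exponents of $h$ are $e_+$ and $-e_-$, the loop around $\infty$ therefore permutes the $\phi_i$ in two cycles, of lengths $e_+$ and $e_-$. If it has order at most two then $e_\pm\leq2$, and $h$ has at most $e_++e_-\leq4$ critical points in $\CC^\times$.
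\end{proof}

\subsection{Proof of the main theorem}

\begin{pro}
\label{pro:not_constant_term}
There is no positive element $g$ in the group ring of a finitely generated abelian group $\Gamma$ such that $\ct(e^{tg})=e^{\delta t}E(t)$ for some $\delta\in\RR$.
\end{pro}
\begin{proof}
Suppose that $g$ exists, so that $F_g(w)=F(w-\delta)$. By Lemma~\ref{lem:centre} we may assume that $g$ is centred, and we may replace $\Gamma$ by the subgroup generated by the support of $g$. Let $r$ be the rank of $\Gamma$ and set $T:=g(1)$.

We first show that $r\leq1$. By~\eqref{eq:walk} and Lemma~\ref{lem:local_limit}, we have $\ct(e^{tg})\sim Ce^{Tt}t^{-r/2}$ as $t\to\infty$, with $C>0$. For $w>T$,
\[
F_g(w)=\int_0^\infty e^{-wt}\ct\big(e^{tg}\big)\,dt .
\]
A sufficiently high derivative of this integral is unbounded as $w$ decreases to $T$, so $F_g$ is singular at $T$. If $r\geq2$, then $F_g(w)=O(|\log(w-T)|)$ as $w$ decreases to $T$. This contradicts Lemma~\ref{lem:F}(\ref{it:growth}).

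Write $\Gamma=\ZZ^r\times A$ with $A$ finite. Each character $\chi$ of $A$ specialises $g$ to a Laurent polynomial $g_\chi$ in at most one variable, and
\[
F(w-\delta)=\frac1{|A|}\sum_\chi F_{g_\chi}(w).
\]
Each $F_{g_\chi}$ is either rational or lies in the irreducible module $M_{g_\chi}$. Hence the translate by $\delta$ of the module $M$ of Lemma~\ref{lem:F} is contained in a sum of trivial modules and modules $M_{g_\chi}$. Being irreducible and non-trivial, it is isomorphic as a representation to one of the $M_{g_\chi}$. This $M_{g_\chi}$ has monodromy of order at most two around $\infty$, and non-trivial monodromy around five distinct points. This contradicts Lemma~\ref{lem:one_variable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be given by Construction~\ref{cons:X}, and fix a finite set $V\subset\ZZ^m$. Suppose that there is a sequence $s_j\to\infty$ such that each $(X,q_{s_j})$ has a positive mirror $f_j$ with exponents in $V$. By Proposition~\ref{pro:asymptotics} the $f_j$ satisfy the hypothesis of Proposition~\ref{pro:limit}, with $\rho=(n-1)/2$. The conclusion of that proposition contradicts Proposition~\ref{pro:not_constant_term}. Hence the parameter $q=q_s$ has the required property for all sufficiently large $s$.
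\end{proof}

\begin{rem}
The proof is unchanged if $G_X(q;t)$ is multiplied by $e^{ct}$ for any real $c=c(q)$. In particular it applies to the series $I(q;t)$, all of whose coefficients are non-negative. The obstruction is therefore not caused by the sign of any Gromov--Witten invariant.
\end{rem}

%----------------------------------------------------------------------
\section{A mirror with signs}
\label{sec:signs}
%----------------------------------------------------------------------

We now prove Theorem~\ref{thm:signs}. The factor $d!$ in $I(q;t)$ can be absorbed into a Laurent polynomial if some variable appears linearly in an exponential. We arrange this by factorising a difference of squares, as in the constant term formula for the super Catalan numbers studied by Gessel~\cite{Gessel}. This is the step which introduces signs.

Set $L:=\ell+a_1+a_2$. Then $(a_1,a_2,a_3,d,L)$ are co-ordinates on $H_2(X,\ZZ)$, and
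\begin{equation}
\label{eq:k}
k_1=L-a_2,\qquad k_2=L-a_1,\qquad k_3=L-a_1-a_2+a_3 .
\end{equation}
Any parameter can be written as $q^\beta=A_1^{a_1}A_2^{a_2}A_3^{a_3}C^LD^d$ with $A_1,A_2,A_3,C,D\in\CC^\times$.

\begin{cons}
\label{cons:mirror}
Take variables $v_{p,j}$, where $1\leq j\leq N_p-1$ for $p=1,2$ and $1\leq j\leq N_3$ for $p=3$. Set $U_p:=\prod_jv_{p,j}$. Take three further variables $y,z,\alpha$, and eliminate $v_{2,1}$ using the relation
\[
\alpha^2=-A_1U_2U_3 .
\]
This leaves $n$ independent variables. We define
\[
Q:=1+A_2U_1U_3\,y^2,\qquad z':=\frac{C}{zU_1U_2U_3},\qquad w:=\frac Dy\big(1+\alpha(zQ-z')\big),
\]
and
\[
f:=\sum_{p,j}v_{p,j}+y+zQ+z'+w+\frac{A_3}{U_3}\,w^2 .
\]
\end{cons}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
The exponents of $f$ lie in a finite set independent of $q$, and for $q=1$ its coefficients are integers. By Proposition~\ref{pro:period} it suffices to show that $\ct(e^{tf})=I(q;t)$, since then $f-2q^{\beta_0}$ is a mirror to $(X,q)$.

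We first expand the last two terms of $f$. Writing $d=2a_3+b_3$, we have
\[
\exp\Big(tw+\frac{tA_3}{U_3}w^2\Big)=\sum_{a_3,b_3\geq0}\frac{t^{a_3+b_3}}{a_3!\,b_3!}\Big(\frac{A_3}{U_3}\Big)^{a_3}w^d .
\]
Let $\sigma$ be an auxiliary variable, and write $[\sigma^d]$ for the coefficient of $\sigma^d$. Then
\[
w^d=D^dy^{-d}\,d!\,t^{-d}\,[\sigma^d]\exp\big(t\sigma+t\alpha\sigma(zQ-z')\big).
\]
Collecting the factors which involve $z$, and taking the constant term in $z$, we obtain
\begin{align*}
\ct_z\exp\big(tzQ(1+\alpha\sigma)+tz'(1-\alpha\sigma)\big)
&=\sum_{L\geq0}\frac{t^{2L}(zz')^L}{(L!)^2}\,Q^L(1-\alpha^2\sigma^2)^L\\
&=\sum_{L,a_1,a_2}t^{2L}\Big(\frac C{U_1U_2U_3}\Big)^{L}\,
\frac{(A_1U_2U_3\sigma^2)^{a_1}}{a_1!\,(L-a_1)!}\,
\frac{(A_2U_1U_3y^2)^{a_2}}{a_2!\,(L-a_2)!}.
\end{align*}
Extracting the coefficient of $\sigma^d$ against $e^{t\sigma}$ contributes $t^{b_1}/b_1!$, where $b_1=d-2a_1$. Similarly, taking the constant term in $y$ against $y^{-d}e^{ty}$ contributes $t^{b_2}/b_2!$, where $b_2=d-2a_2$. By~\eqref{eq:k} we have $2L=a_1+a_2+k_1+k_2$, and the powers of the $U_p$ combine to $\prod_pU_p^{-k_p}$. Therefore
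\[
\ct_{y,z}\big(e^{tf}\big)=e^{t\sum v_{p,j}}\sum_\beta q^\beta\,
\frac{d!\;t^{\,k_1+k_2-d+\sum_p(a_p+b_p)}}{k_1!\,k_2!\,\prod_pa_p!\,b_p!}\,\prod_pU_p^{-k_p},
\]
where the sum is over classes with $a_p,b_p,k_1,k_2\geq0$.

This expression involves only the $v_{p,j}$, and its constant term is the same whether we use $v_{2,1}$ or $\alpha$ as a co-ordinate. Each variable $v_{p,j}$ contributes $t^{k_p}/k_p!$ if $k_p\geq0$, and zero otherwise. By~\eqref{eq:degrees} the result is $I(q;t)$.
\end{proof}

\end{document}
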